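# A short proof that sparse random digraphs of minimum degree k+1 have k edge-disjoint Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Frieze proved that a uniformly random digraph with $n$ vertices, $cn$ edges and all in- and out-degrees at least $k+1$ contains $k$ edge-disjoint Hamilton cycles with high probability, provided that $c$ is large in terms of $k$. We give a short, self-contained proof. It turns each cycle cover into a Hamilton cycle in a single step, and it shows that $c\ge 10^4k$ suffices.

## 1. Introduction

A *pair* means an ordered pair of distinct vertices, and the edges of a digraph are distinct pairs. Thus loops and repeated edges are excluded, while 2-cycles are allowed. Let $D_{n,m}^{(\delta\ge k+1)}$ be uniformly distributed over the digraphs on $V=[n]$ with $m$ edges and all in- and out-degrees at least $k+1$. We write *whp* for "with probability tending to 1 as $n\to\infty$".

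**Theorem.** *Fix $k\ge1$ and $c\ge 10^4k$, and let $m=cn$. Then whp $D_{n,m}^{(\delta\ge k+1)}$ contains $k$ edge-disjoint directed Hamilton cycles.*

### Previous results

Without a degree condition, a random digraph becomes Hamiltonian at about $n\log n$ edges (McDiarmid [8], Frieze [6]). Conditioning on minimum degree at least one halves this number (Cooper and Frieze [4]). Bollobás, Cooper, Fenner and Frieze [2] found edge-disjoint Hamilton cycles in undirected random graphs with linearly many edges and a minimum degree condition.

The theorem above, with an unspecified constant $c_k$ in place of $10^4k$, is due to Cooper and Frieze [5]. Theirs is the only previous proof I know of. It first passes to a configuration model with truncated Poisson degrees, using a local limit theorem and the method of moments. It then has three phases.

1. Cycle covers are built by an expansion estimate followed by booster edges.
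2. Cycles shorter than $n/\log n$ are removed one at a time, by growing and pruning trees of path rotations from both ends of a path.
3. The remaining cycles are joined by a second moment calculation, which uses a permutation count from [3].

### What is new

The main new ingredient is Lemma 1. It turns a cycle cover with at most $n^{1/3}$ cycles into a Hamilton cycle using $O(n)$ random edges, provided that $\sum_C 1/|C|=o(1)$. This allows the shortest cycle length to grow arbitrarily slowly.

Such covers are easy to find. We delete one edge from each very short cycle of the digraph and apply Hall's theorem. A switching then bounds the number of cycles of each length.

As a result, the second phase disappears, as do the boosters and the permutation count. We also work directly with simple digraphs, replacing the configuration model by an elementary double count (Lemma 2). The only outside tools are Hall's theorem, Cayley's formula, the first and second moment inequalities, and the Chernoff bound
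$$\mathbb P\big(B\le(1-\varepsilon)\mu\big)\le e^{-\varepsilon^2\mu/2}$$
for a binomial variable $B$ with mean $\mu$.

The explicit bound $c_k\le 10^4k$ is a by-product. Its order in $k$ is best possible, since the model requires $c\ge k+1$.

Several ideas are borrowed. Patching a cycle cover goes back to Karp [7]. The three-edge exchange in Lemma 1 is the usual directed rotation, as in [6]. Joining cycles by a second moment argument comes from [3], and the symmetry under permuting heads of edges is used in [5, 6]. Bounding a second moment by the overlap of two random paths is standard in percolation (see [1]). Lemma 2 is a switching argument in the style of McKay [9].

### Conventions

Throughout, $n$ is large and logarithms are natural. Cycles are directed, but connectivity and distance ignore directions. A *cycle cover* is a spanning subgraph with all in- and out-degrees equal to 1. We identify it with the permutation $F$ for which its edges are $(x,F(x))$.

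## 2. From a cycle cover to a Hamilton cycle

**Lemma 1.** *Let $\eta=\eta(n)\to0$. Let $F$ be a cycle cover on $V$ with cycles $C_1,\dots,C_r$, where $r\le n^{1/3}$ and $\sum_i1/|C_i|\le\eta$. Let $X\subseteq V$ contain at least a third of the vertices of each cycle, and let $\Pi$ be a set of pairs.*

*Call $x,y\in X$ compatible if $x\ne y$ and both $(x,F(y))$ and $(y,F(x))$ lie in $\Pi$. Suppose that each $x\in X$ is compatible with all but at most $3\log n$ vertices of $X$.*

*If $R$ is a uniformly random subset of $\Pi$ of size $112n$, then whp $F\cup R$ contains a Hamilton cycle.*

**Proof.** For each $i$, choose $X_i\subseteq X\cap C_i$ of size $\lceil |C_i|/6\rceil$. Let $X_0$ be the rest of $X$, and put
$$N=|X_0|\ge \frac n6-r\ge \frac n7,\qquad p=\frac{112n}{|\Pi|}\ge\frac{16}N .$$

**Rewiring.** Regard a sequence $\lambda=(x_1,\dots,x_\ell)$ of distinct vertices as a cyclic permutation. Then $F\circ\lambda$ is obtained from $F$ by replacing the out-edges of $x_1,\dots,x_\ell$ with
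$$A(\lambda)=\{(x_t,F(x_{t+1})):t\in\mathbb Z_\ell\}.$$
We use two facts.

(i) If $a_i\in C_i$ for each $i$, then $F\circ(a_1,\dots,a_r)$ is an $n$-cycle. Indeed, from $a_i$ it jumps to $F(a_{i+1})$ and then runs around $C_{i+1}$ to $a_{i+1}$.

(ii) Suppose that $H=F\circ\lambda$ is an $n$-cycle and that $a$ is an entry of $\lambda$. Any two vertices outside $\lambda$ can be inserted directly after $a$, in a suitable order, so that we again get an $n$-cycle. Indeed, name them $x,y$ so that $a,x,y$ occur in this cyclic order on $H$. Inserting $x,y$ replaces $H$ by $H\circ(a,x,y)$, which is the $n$-cycle
$$a\to H(x)\to\cdots\to y\to H(a)\to\cdots\to x\to H(y)\to\cdots\to a .$$

**A random rewiring.** Put $h=\lceil\log n\rceil$ and $\ell=r(2h+1)$. Then $2^{2h+1}\ge N$ and $\ell^2\log n=o(n)$.

For each $i\in[r]$, draw an *anchor* $a_i$ uniformly from $X_i$. Also draw $h$ *couples* for this $i$, each consisting of two uniform vertices of $X_0$. All $\ell$ vertices are drawn independently of each other and of $R$. Call the draw *good* if any two of these vertices that are not both anchors are compatible. The draw fails to be good with probability at most $3\ell^2\log n/N=o(1)$.

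Given a good draw, start from $(a_1,\dots,a_r)$ and insert the couples one at a time using (ii), so that each anchor is followed by its $h$ couples in the order drawn. This gives a sequence $\lambda=(x_1,\dots,x_\ell)$ for which $F\circ\lambda$ is a Hamilton cycle and $A(\lambda)\subseteq\Pi$.

Each couple occupies two predetermined positions, and only its internal order depends on the rest of the draw. Hence, for any set $J$ of positions and any vertices $v_t$,
$$\mathbb P(\text{good, and }x_t=v_t\text{ for all }t\in J)\le\prod_{t\in J}w_t, \tag{1}$$
where $w_t=1/|X_i|$ if $t$ is the position of $a_i$, and $w_t=2/N$ if $t$ is not an anchor position.

**Overlap of two rewirings.** Fix a sequence $\lambda'$ arising from a good draw. We claim that, uniformly in $\lambda'$,
$$\mathbb E\big[\mathbf 1_{\rm good}\;p^{-|A(\lambda)\cap A(\lambda')|}\big]\le1+o(1). \tag{2}$$

Note that $\lambda'$ has exactly one entry in each of $X_1,\dots,X_r$. So $A(\lambda)=A(\lambda')$ forces $\lambda=\lambda'$ as sequences. By (1), this has probability at most $(2/N)^{\ell-r}\le(4/N)^\ell$. Its contribution to (2) is at most $4^{-\ell}=o(1)$.

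For the other outcomes, consider cyclic intervals of positions $I=(t,t+1,\dots,t+j)$, where the *length* $j=j(I)$ satisfies $1\le j<\ell$. Call $I$ *matched* if $x_t,\dots,x_{t+j}$ appear consecutively, in this order, in the cyclic sequence $\lambda'$. If $A(\lambda)\ne A(\lambda')$, then the maximal matched intervals are disjoint, and their lengths sum to $|A(\lambda)\cap A(\lambda')|$.

Give each interval $I$ a *root* $\rho(I)\in I$, chosen to be an anchor position if $I$ contains one. The entries of a matched interval are determined by the entry at its root. That entry has one possible value if the root is an anchor position, and at most $\ell$ possible values otherwise. Accordingly, put $b_t=w_t$ at anchor positions and $b_t=\ell w_t$ elsewhere. Then
$$\sum_t b_t\le 6\eta+2\ell^2/N=o(1).$$

Suppose that $s$ of the $j$ non-root positions of $I$ are anchor positions. Then $j\ge s(2h+1)$, by the choice of root and the spacing of the anchors. So the product of $w_t$ over the non-root positions is at most
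$$(2/N)^{j-s}\le(2/N)^jN^s\le(4/N)^j\le(p/4)^j .$$
By (1), the probability that the draw is good and all intervals of a given disjoint family $\mathcal I$ are matched is therefore at most $\prod_{I\in\mathcal I}b_{\rho(I)}(p/4)^{j(I)}$.

Now sum over all such families, including the empty one. Each position lies in $j+1$ intervals of length $j$, so the remaining contribution to (2) is at most
$$\prod_I\big(1+b_{\rho(I)}4^{-j(I)}\big)\le\exp\Big(\sum_tb_t\sum_{j\ge1}(j+1)4^{-j}\Big)=1+o(1).$$
This proves (2).

**Second moment.** Let $Y=\mathbb P(\text{good, and }A(\lambda)\subseteq R\mid R)$. A fixed $j$-subset of $\Pi$ lies in $R$ with probability at most $p^j$. For $j=\ell$ the probability is $(1-o(1))p^\ell$, because $\ell^2=o(n)$. Hence $\mathbb EY=(1-o(1))p^\ell$. Taking two independent draws and applying (2) gives $\mathbb EY^2\le(1+o(1))p^{2\ell}$. Therefore
$$\mathbb P(Y>0)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}=1-o(1).$$
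If $Y>0$, then some Hamilton cycle $F\circ\lambda$ lies in $F\cup R$. ∎

## 3. Properties of the random digraph

Put $d=k+1$ and $D=D_{n,m}^{(\delta\ge d)}$. List the edges of $D$ in a uniformly random order, as $\omega=(e_1,\dots,e_m)$. Then $\omega$ is uniform on the set $\Omega$ of all sequences of $m$ distinct pairs with all in- and out-degrees at least $d$. We call $t$ the *label* of $e_t$. Edges with labels at most $m/4$ are *blue*.

**Lemma 2.**

*(a) If $E$ is a set of at most $m/2$ pairs, then $\mathbb P(E\subseteq D)\le(3c/n)^{|E|}$.*

*(b) Given the values of at most $m/2$ of the $e_t$, any other $e_t$ equals any specified unused pair with probability at least $1/(2n^2)$.*

**Proof.** Let $|E|\le m/2$ and $\mathbb P(E\subseteq D)>0$. Let $f=(x,y)$ be a pair outside $E$, and put $q=\mathbb P(f\in D\mid E\subseteq D)$. It suffices to prove that
$$\frac{m-|E|}{2n^2}\le q\le\frac{3c}n .$$
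Indeed, (a) then follows by induction, and the probability in (b) is $q/(m-|E|)$, where $E$ is the set of given values.

We double count switchings among the possible digraphs $D\supseteq E$. Call an edge *removable* if it is not in $E$, its tail has out-degree greater than $d$, and its head has in-degree greater than $d$. The number of removable edges is at least
$$m-|E|-2dn\ge a:=(m-|E|)/2\ge m/4 .$$

If $f\notin D$, replace a removable edge by $f$. There are at least $a$ ways to do this, and each result arises in at most $n^2-m$ ways. Thus $(1-q)a\le q(n^2-m)$, which gives $q\ge a/n^2$.

If $f\in D$, remove $f$ as in the table below. Each operation keeps $E$, the number of edges and the minimum degree condition.

| Case | Operation | Choices, at least | Ways to undo, at most |
|---|---|---|---|
| $d^+(x)>d,\ d^-(y)>d$ | replace $f$ by any non-edge | $n^2/2$ | $m$ |
| $d^+(x)=d<d^-(y)$ | replace $f$ by a non-edge out of $x$ | $n/2$ | $d$ |
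| $d^-(y)=d<d^+(x)$ | replace $f$ by a non-edge into $y$ | $n/2$ | $d$ |
| $d^+(x)=d^-(y)=d$ | replace $f$ and a removable edge by a non-edge out of $x$ and a non-edge into $y$ | $(m/4)(n/2)^2$ | $d^2n^2$ |

Adding the four ratios and using $c\ge16d$, we get
$$q\le\frac{2c+4d+16d^2/c}{n}\le\frac{3c}n. \qquad ∎$$

Put $L=\lceil\log\log\log n\rceil$. Call $\omega$ *typical* if $D$ has the following four properties.

* **(T1)** All in- and out-degrees are at most $\log n$.
* **(T2)** At most $(\log n)^{1/3}$ vertices lie on cycles of length at most $L$.
* **(T3)** Every connected subgraph with more edges than vertices has more than $(\log n)^{1/2}$ vertices.
* **(T4)** Let $H$ be a connected subgraph with $v>L$ vertices and at least $v$ edges. Let $S,T\subseteq V(H)$, not necessarily disjoint, satisfy $|S|\ge v/3$ and $|T|\le n/2$. Then each of $S\times(V\setminus T)$ and $(V\setminus T)\times S$ contains more than $k|S|$ blue edges.

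**Lemma 3.** *Whp $\omega$ is typical.*

**Proof.** We use Lemma 2(a) throughout. With $t=\lceil\log n\rceil$, property (T1) fails with probability at most $2n(3c)^t/t!=o(1)$. The expected number of vertices in (T2) is at most $\sum_{j\le L}(3c)^j=(\log\log n)^{O(1)}$, so Markov's inequality gives (T2).

For $i\in\{0,1\}$, the number of connected digraphs with $v$ vertices from $V$ and $v+i$ edges is at most
$$\binom nv v^{v-2}\,2^{v-1}\,v^{2i+2}\le(2en)^vv^{2i},$$
as we see by choosing an oriented spanning tree and $i+1$ further edges. In (T3) we may assume that there are exactly $v+1$ edges. So (T3) fails with probability at most
$$\sum_{v\le\sqrt{\log n}}(2en)^vv^2(3c/n)^{v+1}=o(1).$$

In (T4) we may assume that $H$ has exactly $v$ edges. Fix $H,S,T$. Put $s=|S|$, and let $Q$ be one of the two product sets. Condition on $H\subseteq D$ and on the labels of its edges, and reveal the other blue edges one at a time. There are at least $m/5$ of them.

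As long as at most $ks$ of them have fallen in $Q$, the number of unused pairs in $Q$ is at least $s(n/2-1)-v-ks\ge sn/3$. By Lemma 2(b), the next edge then falls in $Q$ with probability at least $s/(6n)$. Compare with a binomial variable of mean at least $cs/30\ge2ks$. By the Chernoff bound, the conditional probability that $Q$ contains at most $ks$ blue edges is at most $e^{-cs/240}\le e^{-cv/720}$.

There are at most $2\cdot4^v$ choices of $S,T,Q$ for each $H$. So (T4) fails with probability at most
$$2\sum_{v>L}\big(24ec\cdot e^{-c/720}\big)^v=o(1),$$
because $24ec\cdot e^{-c/720}<2/3$ for $c\ge10^4$. ∎

## 4. The cycle covers

Let $U^+$ be the set of vertices with at least $k+1$ blue out-edges, and let $U^-$ be the set with at least $k+1$ blue in-edges. The *reserve* consists of the non-blue edges in $U^+\times U^-$. All other edges form the *core* $K$.

The core contains every blue edge, every edge out of $V\setminus U^+$ and every edge into $V\setminus U^-$. Hence all its in- and out-degrees are at least $k+1$.

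A *short cycle* is a cycle of $K$ of length at most $L$. Let $W$ be the set of vertices on short cycles. Let $Z$ consist of the edge with the least label from each short cycle. Then $K-Z$ has no cycle of length at most $L$.

The *excess* of a digraph is its number of edges minus its number of vertices. We use the following observation.

> $(*)$ If a cycle $C$ shares a vertex with a connected digraph $H$ but is not contained in $H$, then $H\cup C$ is connected and has larger excess than $H$.

Indeed, the new edges split into paths, possibly closed, whose ends are old vertices and whose inner vertices are new. Each such path raises the excess by one.

By $(*)$ and (T3), the short cycles of a typical $\omega$ are vertex-disjoint.

**Lemma 4.** *If $\omega$ is typical, then $K-Z$ contains $k$ edge-disjoint cycle covers.*

**Proof.** Suppose that fewer than $k$ covers have been chosen, and let $G$ be $K$ with their edges removed. All in- and out-degrees of $G$ are at least 2. We show that $G-Z$ has a cycle cover.

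Call a vertex set *deficient* if its out-neighbourhood or its in-neighbourhood in $G-Z$ is smaller than the set itself. If $G-Z$ has no cycle cover, then Hall's theorem gives a deficient set. Let $S$ be a smallest one. By symmetry, assume that its out-neighbourhood $T$ satisfies $|T|<|S|$.

The in-neighbourhood of $V\setminus T$ avoids $S$, so $V\setminus T$ is also deficient. Hence $|T|<|S|\le n-|T|$, and so $|T|<n/2$.

Let $H_0$ be the digraph on $S\cup T$ formed by the edges of $G-Z$ with tail in $S$. It is connected, since otherwise one of its components would give a smaller deficient set. Let $z$ be the number of edges of $Z$ with tail in $S$. Then $H_0$ has at least $2|S|-z$ edges and at most $2|S|-1$ vertices, so its excess is at least $1-z$.

Add to $H_0$ the $z$ disjoint short cycles containing these edges of $Z$. By $(*)$, the result $H$ is connected and has positive excess. By (T3), it has $v>(\log n)^{1/2}$ vertices. Since $v\le2|S|+|W|$, property (T2) gives $|S|\ge v/3$.

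Now (T4) gives more than $k|S|$ blue edges in $S\times(V\setminus T)$. Each of them lies in $Z$ or in one of the at most $k-1$ covers already chosen. But each vertex is the tail of at most $k$ such edges. This is a contradiction. ∎

Fix an ordering of all $k$-tuples of subsets of $[m]$. Whenever $K-Z$ contains $k$ edge-disjoint cycle covers, whether or not $\omega$ is typical, let $(F_1,\dots,F_k)$ be the choice whose tuple of label sets comes first.

**Lemma 5.** *Whp each $F_i$ has at most $n^{1/3}$ cycles, and these satisfy $\sum_C1/|C|\le L^{-1/2}$.*

**Proof.** Let $x,y\notin W$ be at distance greater than $L$ in $D$. Form $\omega^{xy}$ by redirecting the in-edges of $x$ to $y$ and the in-edges of $y$ to $x$, keeping all labels. This creates no loops or repeated edges, and it only permutes the in-degrees. So $\omega^{xy}\in\Omega$. The operation leaves the following unchanged.

* *The label set of the core.* The set $U^+$ stays the same, and $x,y$ exchange roles in $U^-$.
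* *The label sets that form cycle covers.* Having all in- and out-degrees equal to 1 is unaffected.
* *The label sets of short cycles.* Cycles avoiding $x$ and $y$ are unaffected, and no old short cycle meets $\{x,y\}$. Suppose that a new one does. Follow it from $x$ or $y$ until it first returns to $\{x,y\}$. In $\omega$, the edges with these labels form either a short cycle through $x$ or $y$, or a path of length at most $L$ between them. Both are excluded.

Consequently, $Z$ and each $F_i$ have the same label sets in $\omega^{xy}$ as in $\omega$.

Fix $i$, a vertex $x$ and a length $j\le n/2$. Let $\mathcal A$ be the set of typical $\omega$ in which $x\notin W$ and $x$ lies on a $j$-cycle of $F_i$. For $\omega\in\mathcal A$, choose a vertex $y$ outside this cycle, outside $W$, and at distance greater than $L$ from $x$. By (T1) and (T2), the number of choices is at least
$$n/2-|W|-(1+2\log n)^L\ge n/3 .$$

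In $\omega^{xy}$, following $F_i$ from $x$ for $j$ steps leads to $y$. So $\omega^{xy}$ determines $y$, and hence also $\omega$. It follows that $|\mathcal A|\,n/3\le|\Omega|$, that is,
$$\mathbb P(\mathcal A)\le3/n. \tag{3}$$

For typical $\omega$, every cycle $C$ of $F_i$ has at least half of its vertices outside $W$. Indeed, $C$ is not itself short. If it meets a short cycle, then $(*)$, (T3) and (T2) give $|C|>(\log n)^{1/2}-L\ge2|W|$.

Let $r_j$ be the number of $j$-cycles of $F_i$ if $\omega$ is typical, and let $r_j=0$ otherwise. Summing (3) over $x$ gives $\mathbb Er_j\le6/j$ for $j\le n/2$. Also $r_j=0$ for $j\le L$, and at most one cycle is longer than $n/2$. Thus
$$\mathbb E\sum_jr_j=O(\log n),\qquad \mathbb E\sum_j\frac{r_j}j\le\frac6L+\frac2n .$$
The lemma follows from Markov's inequality and Lemma 3. ∎

## 5. Proof of the theorem

**Most vertices of each cycle lie in $U^+$, and most lie in $U^-$.** Let $\omega$ be typical and let $C$ be a cycle of some $F_i$, so that $|C|>L$. Put $S=V(C)\setminus U^+$. At most $k|S|$ blue edges have their tail in $S$. Applying (T4) with $H=C$ and $T=\varnothing$ therefore shows that $|S|<|C|/3$. Likewise, $|V(C)\setminus U^-|<|C|/3$. Hence the set
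$$X^{(i)}=\{x\in U^+:F_i(x)\in U^-\}$$
contains at least a third of each cycle of $F_i$. Summing over the cycles also gives $|U^+|,|U^-|\ge2n/3$.

**The reserve is large.** Reveal the blue edges. They determine $U^+$ and $U^-$, and whp both sets have size at least $2n/3$. In that case, reveal the edges with labels in $(m/4,m/2]$ one at a time. By Lemma 2(b), each lies in $U^+\times U^-$ with conditional probability at least
$$\frac{4n^2/9-n-m}{2n^2}\ge\frac15 .$$
By the Chernoff bound, whp the reserve has at least $m/25\ge112kn$ edges.

**The reserve is uniformly random.** The core, together with its labels, determines $U^+$, $U^-$, the covers $F_i$ and the size of the reserve. We have shown that whp the labelled core has the following properties:

* its in- and out-degrees are at most $\log n$;
* the covers $F_i$ exist and satisfy the conclusion of Lemma 5;
* each $X^{(i)}$ contains at least a third of every cycle of $F_i$;
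* at least $112kn$ labels are left for the reserve.

Condition on such a labelled core, and on nothing else. Let $\Pi$ be the set of pairs in $U^+\times U^-$ that are not in $K$. The core already satisfies the minimum degree condition. So every assignment of distinct elements of $\Pi$ to the remaining labels gives a member of $\Omega$ with this labelled core. Conversely, every such member arises in this way.

The reserve is therefore a uniformly random sequence of distinct elements of $\Pi$. Take $k$ consecutive blocks $R_1,\dots,R_k$ of this sequence, each of length $112n$. Each block is a uniformly random subset of $\Pi$ of that size.

**Conclusion.** For $x,y\in X^{(i)}$, we have $(x,F_i(y))\in\Pi$ unless $(x,F_i(y))$ is a loop or an edge of $K$. So each $x\in X^{(i)}$ is compatible, in the sense of Lemma 1, with all but at most $2\log n+3\le3\log n$ vertices of $X^{(i)}$.

Apply Lemma 1 to $F_i$, $X^{(i)}$, $\Pi$ and $R_i$, with $\eta=L^{-1/2}$. Since $k$ is fixed, whp each of the digraphs $F_1\cup R_1,\dots,F_k\cup R_k$ contains a Hamilton cycle. These digraphs are edge-disjoint subgraphs of $D$, so the theorem follows. ∎
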